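\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\True}{\textsc{true}}
\newcommand{\False}{\textsc{false}}
\newcommand{\half}{\tfrac12}
\newcommand{\quart}{\tfrac14}

\title{A short proof that the biased\\ random $k$-SAT threshold is quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In biased random $k$-SAT, every occurrence of a variable is negated with
probability $\frac12-b$. How far does a small bias $b$ move the satisfiability
threshold? A theorem of Larsson and Markstr\"om says that for $k\ge3$ the
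threshold is multiplied by a factor between $1+2kb^2$ and $1+K_kb^2$, where
$K_k<2^{8k}$.

We give a short and elementary proof. The upper bound comes from a coupling,
and the lower bound from the triangle inequality in $L^2$. Both constants
improve, to $4(k-1)-o(1)$ and $k^22^{k+2}$ respectively.
\end{abstract}

\noindent\textbf{\textit{Keywords---}}{\small Random $k$-SAT, biased signs,
phase transition, coupling}

\section{Introduction}

A random $k$-SAT formula is a conjunction of $m$ independent random clauses,
each a disjunction of $k$ literals on $n$ Boolean variables. As the density
$m/n$ grows, the formula passes from being satisfiable with high probability
(w.h.p.) to being unsatisfiable w.h.p. For uniformly random signs, Chv\'atal
and Reed~\cite{CR} located this transition when $k=2$, and Friedgut~\cite{Fr}
showed that it is sharp for all $k$. The convergence of the critical density
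was proved for large $k$ by Ding, Sly and Sun~\cite{DSS}, and recently for all
$k$ by Carenini~\cite{Car}, with a second proof in~\cite{OAI}.

Formulas with biased signs were studied by methods from statistical physics
in~\cite{RM,SKS}. Larsson and Markstr\"om~\cite{LM} treated them
mathematically, and their main theorem states that the threshold grows
quadratically in a small bias. They differentiate the probability of
satisfiability using Russo's formula, and express the result in terms of spine
variables, which are those taking the same value in all solutions. They then
estimate the derivatives using the Kruskal--Katona theorem and a linear lower
bound on the size of the spine, based on~\cite{CS,IBP}. Thresholds for other
sign distributions are compared in~\cite{Pol,Zak}.

The aim of this paper is to prove their theorem without any of these tools. We
show that a bias $b$ has an effect comparable to deleting a fraction
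$\Theta(b^2)$ of the variables from an unbiased formula, together with the
clauses containing them. Such a deletion lowers the density by a factor
$1-\Theta(b^2)$.

\subsection{Biased $k$-SAT}

Fix $k\ge3$, and let $p=\frac12-b$ with $0\le b<\frac12$. A clause of bias $b$
consists of $k$ distinct variables chosen uniformly at random, each negated
independently with probability $p$. Let $\Phi^p_k(m,n)$ be the conjunction of
$m$ independent such clauses on $n$ variables. As in~\cite{LM}, put
\[
\alpha_k(p,n):=\min\big\{\tfrac mn:\Pr(\Phi^p_k(m,n)\in\SAT)\le\half\big\},
\]
and write $\alpha_k(p)$ for the limit in $n$ when it exists. We do not assume
that it does. Instead, let $A(b)$ denote either
$\liminf_n\alpha_k(\frac12-b,n)$ or $\limsup_n\alpha_k(\frac12-b,n)$. Both
choices are allowed, as long as the same one is made throughout.

We have $A(0)\ge1$ by~\cite{CR}, since shortening the clauses gives a random
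$2$-SAT formula. Every assignment violates a random clause with probability at
least $p^k$, so the first moment method gives $A(b)\le p^{-k}\log2$. In
particular $A(b)<2^k$ for small $b$.

\begin{thm}\label{thm:main}
Let $k\ge3$ and $K_k:=k^22^{k+2}<2^{8k}$. For all sufficiently small $b>0$,
\[
1+2kb^2\le\frac{A(b)}{A(0)}\le1+K_kb^2 .
\]
Moreover, $A(b)/A(0)\ge1+4(k-1)b^2-O_k(b^3)$ as $b\to0$.
\end{thm}

When the limits exist, the ratio is $\alpha_k(\frac12-b)/\alpha_k(\frac12)$.
One may also take the ratio before letting $n\to\infty$. By~\cite{Car,OAI},
the sequence $\alpha_k(\frac12,n)$ converges to a positive limit for every
$k\ge3$. The two choices of $A$ therefore show that all limit points of
$\alpha_k(\frac12-b,n)/\alpha_k(\frac12,n)$ obey the same bounds. This
reformulation is our only use of~\cite{Car,OAI}.

The coefficient $4(k-1)$ was proposed in~\cite{LM} as a guess for the true
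one. We obtain it only as a lower bound.

\subsection{Comparing thresholds}

Let $P_b(\alpha,n)$ be the probability that
$\Phi_k^{1/2-b}(\lfloor\alpha n\rfloor,n)$ is satisfiable. Thus
$\alpha_k(\frac12-b,n)>\alpha$ if and only if $P_b(\alpha,n)>\frac12$. Our
comparisons lose $o(1)$ in probability, and the following routine lemma says
that this is harmless.

\begin{lemma}\label{lem:transfer}
Let $\alpha,\alpha'>0$ and $\kappa,\kappa'\in(0,1]$, and suppose that
\[
P_b(\alpha,\lfloor\kappa n\rfloor)\ge
P_{b'}(\alpha',\lfloor\kappa'n\rfloor)-o(1)\qquad\text{as }n\to\infty.
\]
If $A(b')>\alpha'$, then $A(b)\ge\alpha$.
\end{lemma}

\begin{proof}
The Loomis--Whitney inequality for product measures~\cite{Fin} states that if
$\Omega$ is a finite probability space and $S\subseteq\Omega^{m+1}$, then
$\Pr(S)^m\le\prod_i\Pr(S_i)$, where $S_i$ is the projection of $S$ that omits
coordinate $i$. Subformulas of satisfiable formulas are satisfiable, so
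$\Pr(\Phi^p_k(m,n)\in\SAT)^{1/m}$ is non-increasing in $m$.

Fix $\eps\in(0,1)$. If $n$ is large and
$P_{b'}(\alpha',\lfloor\kappa'n\rfloor)>\frac12$, it follows that
\[
P_b\big((1-\eps)\alpha,\lfloor\kappa n\rfloor\big)
\ge\big(\half-o(1)\big)^{1-\eps+o(1)}>\half .
\]
Both $\lfloor\kappa n\rfloor$ and $\lfloor\kappa'n\rfloor$ run through all
positive integers. Hence $A(b')>\alpha'$ implies $A(b)\ge(1-\eps)\alpha$, for
either choice of $A$.
\end{proof}

\subsection{Structure of paper}

In Section~\ref{sec:upper} we bound how fast the threshold can grow with the
bias. In Section~\ref{sec:lower} we prove the lower bound when $1/(2b)$ is an
integer. These two sections are independent of each other, and
Section~\ref{sec:final} combines them to prove Theorem~\ref{thm:main}.

\section{Upper bound on satisfiability threshold}\label{sec:upper}

Negating all occurrences of one variable does not affect satisfiability. This
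is the gauge symmetry familiar from spin glass theory. We use it to find a
large subformula of smaller bias inside a biased formula.

\begin{prop}\label{prop:upper}
There is a $b_0=b_0(k)>0$ such that for $0\le b\le b'\le b_0$,
\[
A(b')\le\big(1+K_k(b'^2-b^2)\big)A(b).
\]
\end{prop}

\begin{proof}
Assume $b<b'$ and $A(b')>0$. To \emph{symmetrize} a formula, negate each
variable throughout with probability $\frac12$, independently. Consider a
symmetrized formula of bias $b$, and condition on which variables lie in which
clauses. Different variables then have independent sign vectors. For a
variable with $d$ occurrences, the sign vector $\tau\in\{\pm1\}^d$ has law
\[
\mu_{b,d}(\tau)=\half\prod_i(\half+b\tau_i)+\half\prod_i(\half-b\tau_i)
=(\quart-b^2)^{d/2}\cosh\Big(\lambda_b\sum_i\tau_i\Big),
\]
where $\lambda_b=\operatorname{artanh}(2b)$. Define $\delta$ by
$(1-\delta)^2=(1-4b'^2)/(1-4b^2)$, with $0<\delta<1$. If $b_0$ is small, then
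$\delta\le3(b'^2-b^2)$. Since $\lambda_{b'}\ge\lambda_b$, we have
$\mu_{b',d}\ge(1-\delta)^d\mu_{b,d}$. So for some probability measure $\nu_d$,
\[
\mu_{b',d}=(1-\delta)^d\mu_{b,d}+\big(1-(1-\delta)^d\big)\nu_d .
\]

Fix $0<\alpha<A(b')$, so that $\alpha<2^k$. By the last identity, we can
generate a symmetrized formula of bias $b'$ with $m=\lfloor\alpha n\rfloor$
clauses as follows. Choose the variables of the clauses, and mark each of the
$km$ occurrences independently with probability $\delta$. Call a variable
\emph{clean} if none of its occurrences is marked. Draw the signs from
$\mu_{b,d}$ for clean variables and from $\nu_d$ for the others.

Reveal the marks, and the variables in all clauses that carry a mark. Put
$\kappa:=1-k2^k\delta$, which is positive if $b_0$ is small. W.h.p.\ there are
fewer than $k2^k\delta n$ marks, so we can choose a set $V$ of
$\lfloor\kappa n\rfloor$ clean variables. The variable sets of the unmarked
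clauses are still independent and uniform. Hence w.h.p.\
$(\alpha(1-\delta)^k\kappa^k+o(1))n$ of them lie inside $V$. Since
$(1-\delta)^k\kappa^{k-1}>1-k^22^k\delta$, this is more than $\alpha'|V|$,
where $\alpha':=(1-k^22^k\delta)\alpha$.

Every marginal of $\mu_{b,d}$ on $d'$ coordinates equals $\mu_{b,d'}$. So the
first $\lfloor\alpha'|V|\rfloor$ of these clauses form a symmetrized formula
of bias $b$ on $V$, and it is satisfiable whenever the whole formula is. Thus
\[
P_b(\alpha',\lfloor\kappa n\rfloor)\ge P_{b'}(\alpha,n)-o(1),
\]
and Lemma~\ref{lem:transfer} gives $A(b)\ge\alpha'$. Letting
$\alpha\uparrow A(b')$, we get $A(b)\ge(1-3k^22^k(b'^2-b^2))A(b')$. The
proposition follows, because $(1-3x)^{-1}\le1+4x$ for $0\le x\le\frac1{12}$.
\end{proof}

\section{Lower bound on satisfiability threshold}\label{sec:lower}

\begin{prop}\label{prop:lower}
If $b=1/(2J)$ for an integer $J\ge2$, then
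\[
A(b)\ge(1-4b^2)^{1-k}A(0).
\]
\end{prop}

We will work with a model in which each variable has its own bias, and in
which clauses occasionally contain the constants \True\ and \False. Fix
$\alpha>0$, let $n$ be large, and put
\[
m:=\lfloor\alpha n\rfloor,\qquad\eta:=n^{-2/5},\qquad\sigma:=(1-4\eta)/n .
\]
Given $\mathbf b\in[-\frac12,\frac12]^n$ and $h\in[0,4\eta]$, let
$\Psi(\mathbf b,h)$ have $m$ clauses with $k$ \emph{slots} each. The slots are
filled independently according to this table.
\[
\begin{array}{c|cccc}
\text{content}&x_i&\neg x_i&\False&\True\\\hline
\text{probability}&\sigma(\half+b_i)&\sigma(\half-b_i)&h&4\eta-h
\end{array}
\]
Fix a smooth probability density $\chi$ on $\mathbb R$ supported in $[1,2]$,
let $H/\eta$ have density $\chi$, and define
\[
U(\mathbf b):=\Pr\big(\Psi(\mathbf b,H)\notin\SAT\big).
\]

\subsection*{Overview of proof idea}

Consider $U$ as a function of the bias of one variable. We show that it is
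very nearly positive definite, so that $\sqrt{U(0)-U(\cdot)}$ is very nearly
subadditive. Going from $0$ to $\frac12$ in $J$ steps, we find that bias $b$
gains at least $J^{-2}=4b^2$ times as much as bias $\frac12$ does. But a
variable of bias $\frac12$ is never negated, so it can be set to \True\ and
deleted. The constants in $\Psi$ are what makes positive definiteness
provable, and they are rare enough to be removed afterwards.

Several ingredients are borrowed. Encoding one variable by a monotone function
evaluated at two points is done in~\cite{LM}. Writing a correlation as an
inner product of conditional expectations is standard in the study of noise
sensitivity~\cite{BKS}, and changing one coordinate at a time is Lindeberg's
method. Lemma~\ref{lem:constants} is a variant of the clause replacement
arguments in~\cite{BGT,Car,OAI}.

\subsection*{Proof of Proposition~\ref{prop:lower}}

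We need two lemmas, which are proved below.

\begin{lemma}\label{lem:gram}
Fix all coordinates of $\mathbf b$ except one, and write $U(\beta)$ for the
value of $U$ when that coordinate is $\beta$. There are bounded random
variables $\phi_u$, $|u|\le\frac14$, on a common probability space, such that
\[
\E[\phi_u\phi_v]=U(u-v)+O(n^{-6/5}).
\]
The implied constant depends only on $\chi$.
\end{lemma}

\begin{lemma}\label{lem:constants}
Let $0<\kappa<1$ and $\alpha'>\kappa^{k-1}\alpha$. Uniformly over all
$\mathbf b\in\{0,\frac12\}^n$ with at most $\kappa n$ zeros,
\[
U(\mathbf b)\le1-P_0(\alpha',\lfloor\kappa n\rfloor)+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemma~\ref{lem:gram},
$\E(\phi_u-\phi_v)^2=2(U(0)-U(u-v))+O(n^{-6/5})$. Put $u_j:=-\frac14+jb$, so
that $u_J=\frac14$. The Cauchy--Schwarz inequality gives
\[
(\phi_{u_J}-\phi_{u_0})^2\le J\sum_{j=1}^J(\phi_{u_j}-\phi_{u_{j-1}})^2 .
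\]
Taking expectations and dividing by $2J^2$, we get
\begin{equation}\label{eq:key}
U(b)\le(1-4b^2)\,U(0)+4b^2\,U(\half)+O(n^{-6/5}).
\end{equation}
Let $\mathbf B$ have independent coordinates, each equal to $\frac12$ with
probability $4b^2$ and to $0$ otherwise. Applying~\eqref{eq:key} to the $n$
coordinates in turn yields
\[
U(b,\dots,b)\le\E\,U(\mathbf B)+O(n^{-1/5}).
\]

Now take any $\kappa\in(1-4b^2,1)$ and any positive
$\alpha_0,\alpha,\alpha'$ with $\alpha_0<\alpha$ and
$\kappa^{k-1}\alpha<\alpha'<A(0)$. With probability $1-o(1)$, a clause of
$\Psi((b,\dots,b),H)$ consists of literals on $k$ distinct variables, and
conditional on this it is a clause of bias $b$. So w.h.p.\ the formula
contains $\lfloor\alpha_0n\rfloor$ independent clauses of bias $b$. Also,
$\mathbf B$ has at most $\kappa n$ zeros w.h.p. Using
Lemma~\ref{lem:constants} in the last step,
\begin{align*}
1-P_b(\alpha_0,n)&\le U(b,\dots,b)+o(1)\le\E\,U(\mathbf B)+o(1)\\
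&\le1-P_0(\alpha',\lfloor\kappa n\rfloor)+o(1).
\end{align*}
By Lemma~\ref{lem:transfer}, $A(b)\ge\alpha_0$. We can take $\alpha_0$
arbitrarily close to $(1-4b^2)^{1-k}A(0)$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Say the free coordinate is $b_1=\beta$, and let
$f_\beta(h):=\Pr(\Psi(\mathbf b,h)\notin\SAT)$. This is non-decreasing in $h$,
and $f_\beta=f_{-\beta}$.

Call a slot \emph{open} if it holds $x_1$, $\neg x_1$, \True\ or \False. Let
$R$ record the positions and contents of all other slots. The law of $R$
depends on neither $\beta$ nor $h$. For a set $X$ of open slots, consider the
formula obtained from $R$ by writing \False\ in $X$ and \True\ in the other
open slots. Let $g(X)$ be $1$ if this formula is unsatisfiable, and $0$
otherwise. Then $g$ is non-decreasing. Trying both values of $x_1$, we see
that
\[
f_\beta(h)=\E[g(X)g(Y)],
\]
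where $X$ is the set of slots holding $x_1$ or \False, and $Y$ the set holding
$\neg x_1$ or \False. The slots are independent, and each lies in $X$ only, in
$Y$ only, or in both, with probabilities
\begin{equation}\label{eq:pair}
\sigma(\half+\beta),\qquad\sigma(\half-\beta),\qquad h .
\end{equation}

We will nearly reproduce such pairs as independent perturbations of a single
set $Z$. Given $H=h$, put $z:=h+\sigma/2$ and $z':=4\eta-h+\sigma/2$. Both are
at least $\eta$, and a slot is open with probability $z+z'$. Let $Z$ contain
each open slot independently with probability $z/(z+z')$. For $|u|\le\frac14$,
form $Z_u$ from $Z$ by independently deleting each element with probability
$\sigma(\frac14-u)/z$, and inserting each other open slot with probability
$\sigma(\frac14+u)/z'$. Define
\[
\psi_u:=\E[g(Z_u)\mid H,R,Z].
\]
Then $\E[\psi_u\psi_v\mid H]=\E[g(Z_u)g(Z_v')\mid H]$, where $Z_v'$ is a copy
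of $Z_v$ formed from the same $Z$ with fresh randomness.

Given only $H=h$, the slots are independent. Each lies in $Z_u$ with
probability $z+2\sigma u$, and in $Z_u\setminus Z_v'$ with probability
\[
\Big(1-\frac{\sigma(\quart-u)}{z}\Big)\sigma(\quart-v)
+\sigma(\quart+u)\Big(1-\frac{\sigma(\quart+v)}{z'}\Big)
=\sigma(\half+u-v)-e,
\]
where $e$ is symmetric in $u,v$ and $0\le e\le\gamma:=\sigma^2/\eta$. So with
$\beta:=u-v$ and $t:=h+\sigma(u+v)$, the three probabilities for the pair
$(Z_u,Z_v')$ are
\begin{equation}\label{eq:perturbed}
\sigma(\half+\beta)-e,\qquad\sigma(\half-\beta)-e,\qquad t+e .
\end{equation}
We can pass from~\eqref{eq:pair} at $h=t-e$ to~\eqref{eq:perturbed} by moving
mass $e$ from each `only' class to `both'. We can pass
from~\eqref{eq:perturbed} to~\eqref{eq:pair} at $h=t+e$ by moving mass $e$ to
each `only' class from the open slots in neither set. Both operations enlarge
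the two sets. Since $g$ and $f_\beta$ are non-decreasing,
\begin{equation}\label{eq:sandwich}
f_\beta(t-\gamma)\le\E[\psi_u\psi_v\mid H=h]\le f_\beta(t+\gamma).
\end{equation}

It remains to average over $H$. For $|r|<\eta$, let
\[
Q_\beta(r):=\E f_\beta(H+r)
=\frac1\eta\int_0^{4\eta}f_\beta(h)\,\chi\Big(\frac{h-r}{\eta}\Big)\,dh .
\]
Then $Q_\beta(0)=U(\beta)$. As $0\le f_\beta\le1$, differentiating under the
integral gives $Q_\beta'=O(\eta^{-1})$ and $Q_\beta''=O(\eta^{-2})$.
By~\eqref{eq:sandwich} and Taylor's theorem,
\[
\E[\psi_u\psi_v]=U(u-v)+\sigma(u+v)\,Q'_{u-v}(0)+O(\sigma^2/\eta^2),
\]
and $\sigma^2/\eta^2\le n^{-6/5}$. Because $Q_\beta=Q_{-\beta}$, replacing
$(u,v)$ by $(-u,-v)$ preserves the first term and negates the second. So we
can take $\phi_u:=\psi_{\xi u}$, where $\xi$ is an independent uniform sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:constants}]
Let $N:=\lfloor\kappa n\rfloor$, and assume that the variables of bias $0$ are
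among $x_1,\dots,x_N$. Condition on $H$, and set all variables of bias
$\frac12$ to \True. This leaves independent clauses $C_1,\dots,C_m$, in which
a slot holds any given literal with probability at most $1/(2n)$, and holds
\False\ with probability at most $2\eta$.

Choose $\eps>0$ so small that $\theta:=(1+\eps)^k\kappa^k$ satisfies
$\theta<1$ and $\theta\alpha<\kappa\alpha'$. Let $D_1,\dots,D_m$ be
independent, each being an unbiased clause on $x_1,\dots,x_N$ with probability
$\theta$, and \True\ otherwise.

Let $F$ be any satisfiable formula on $x_1,\dots,x_N$. Suppose exactly $s$
literals are false in all its solutions; these lie on distinct variables.
Adding a clause makes $F$ unsatisfiable precisely when each slot of the clause
holds one of these literals or \False. With $y:=\max(s-k,0)/(2n)$, we
therefore have
\begin{align*}
\Pr(F\wedge C_j\notin\SAT)&\le\Big(\frac s{2n}+2\eta\Big)^k\le(y+3\eta)^k,\\
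\Pr(F\wedge D_j\notin\SAT)&=\theta\,2^{-k}\binom sk\Big/\binom Nk
\ge(1+\eps)^ky^k .
\end{align*}
Either $3\eta\le\eps y$ or $y+3\eta\le3(1+\eps^{-1})\eta$. In both cases,
\[
\Pr(F\wedge C_j\notin\SAT)\le\Pr(F\wedge D_j\notin\SAT)+O(\eta^k),
\]
uniformly in $F$. This also holds trivially for unsatisfiable $F$.

Replace the $C_j$ by the $D_j$ one at a time, taking $F$ to be the conjunction
of the other $m-1$ clauses at each step. This gives
\[
U(\mathbf b)\le\Pr(D_1\wedge\dots\wedge D_m\notin\SAT)+O(m\eta^k),
\]
and $m\eta^k=O(n^{-1/5})$ because $k\ge3$. Finally, since
$\theta\alpha<\kappa\alpha'$, w.h.p.\ at most $\lfloor\alpha'N\rfloor$ of the
$D_j$ differ from \True. The lemma follows.
\end{proof}

\section{Satisfiability threshold for small bias}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper} for the biases $0$ and $b$.

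For the lower bound, let $J:=\lfloor1/(2b)\rfloor$ and $b':=1/(2J)$. Then
$0\le b'-b\le1/(2J(J+1))=O(b^2)$, so $b'^2-b^2=O(b^3)$. By
Propositions~\ref{prop:upper} and~\ref{prop:lower},
\[
\big(1+O_k(b^3)\big)A(b)\ge A(b')\ge(1-4b'^2)^{1-k}A(0)
\ge\big(1+4(k-1)b^2\big)A(0).
\]
Hence $A(b)/A(0)\ge1+4(k-1)b^2-O_k(b^3)$. For $k\ge3$ we have $4(k-1)>2k$, so
this is at least $1+2kb^2$ once $b$ is small enough.
\end{proof}

\end{document}
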